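\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cA{{\mathscr A}}
\def\cE{{\mathscr E}}
\def\cM{{\mathscr M}}
\def\cO{{\mathscr O}}
\def\dR{{\mathrm{dR}}}
\def\rig{{\mathrm{rig}}}
\def\syn{{\mathrm{syn}}}
\def\reg{{\mathrm{reg}}}
\def\ord{{\mathrm{ord}}}
\def\Tr{{\mathrm{Tr}}}
\def\ve{\varepsilon}
\def\lgs{\log^{(\sigma)}}

\begin{document}
\title{$p$-adic regulators of elliptic curves over $\Q$ as averages over division points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asakura and Chida gave an algorithm for the $p$-adic regulator on $K_2$ of an elliptic curve over $\Q$ which lies in a family with a split multiplicative fiber. We give a short proof of their theorem, valid for every elliptic curve over $\Q$ and every odd prime of good reduction. It rests on a closed formula for the regulator in terms of averages of an elementary function over division points.
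\end{abstract}

\section{Introduction}
Beilinson's conjecture relates the real regulator on $K_2$ of an elliptic curve $E/\Q$ to $L'(E,0)$, and Perrin-Riou's conjecture relates the syntomic regulator to a value of the $p$-adic $L$-function. Asakura and Chida \cite{AC} put the latter in a form that can be tested. It involves a number $R_{p,\gamma}(h^1(E),\xi)$ attached to a class $\xi\in H^2_\cM(E,\Q(2))$ and a Frobenius eigenvalue $\gamma$; see \eqref{R-def}.

Their main theorem \cite[Theorem 1.1]{AC} says that this number can be computed modulo any power of $p$, when $E$ is a rational fiber of an elliptic fibration with a split multiplicative fiber and $\xi$ comes from the total space. The assumptions on $p$ are listed in \cite[\S 4.7]{AC}. They imply that $p$ is odd and that $E$ has good reduction at $p$. We keep only these two.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over $\Q$ and $p$ an odd prime of good reduction. Let $\xi\in H^2_\cM(E,\Q(2))$, and let $\gamma$ be a Frobenius eigenvalue, of any slope, for which $R_{p,\gamma}(h^1(E),\xi)$ is defined. The algorithm of \S\ref{alg-sect} computes $R_{p,\gamma}(h^1(E),\xi)$ modulo $p^n$ for every $n\geq1$.

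In particular it computes $R_{p,\gamma}(h^1(X_a),\xi|_{X_a})$ for any elliptic fibration $X\to S\subset{\mathbb P}^1_\Q$, any $\xi\in H^2_\cM(X,\Q(2))$, any $a\in S(\Q)$ and any odd prime of good reduction for $X_a$.
\end{thm}

As in \cite[\S 4.4]{AC}, a class is given by symbols. Every class has such a presentation over the function field, by Matsumoto's theorem.

Take an equation $y^2=q(x)$ for $E$ as in \S\ref{set-sect}, and write
\[
\reg_\syn(\xi)=\ve_1\frac{dx}{y}+\ve_2\frac{x\,dx}{y}.
\]
By the construction of the regulator, this class is represented by a form $G_\xi\,dx/y$, where $G_\xi$ is the elementary function \eqref{G-def}. The problem is to extract $\ve_1$ and $\ve_2$ from $G_\xi$ with a guaranteed precision. For a function $G$ and a point $P$ with $x(P)=z$, put
\begin{equation}\label{S-def}
S_NG(z):=\frac1{2N^2}\sum_{NQ=P}\bigl(G(Q)+G(-Q)\bigr).
\end{equation}

\begin{thm}\label{formula}
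Let $\xi$ be presented as in \eqref{pres} with integer coefficients, and let $M$ be the integer \eqref{M-def}. For every $z\in\Z_p$ we have
\[
\ve_1+\ve_2z=\lim_{N\to\infty}S_{N!}\,G_\xi(z),
\]
and for every $s\geq1$ we have
\begin{equation}\label{cong}
\ve_1+\ve_2z\equiv\sum_{j=1}^{2s}(-1)^{j-1}\binom{2s}{j}S_{jM}G_\xi(z)\mod p^sM^{-2}\Z_p .
\end{equation}
\end{thm}

The reason is that $S_N$ fixes $1$ and $x$, whereas on derivatives it produces powers of $N$, which tend to zero $p$-adically. For instance, on $y^2=4x^3-g_2x-g_3$ the relation $\wp''=6\wp^2-g_2/2$ gives
\[
S_N(x^2)=\frac{g_2}{12}+N^2\Bigl(x^2-\frac{g_2}{12}\Bigr),
\]
and $x^2dx/y$ is indeed cohomologous to $(g_2/12)\,dx/y$. The same formula gives the Frobenius matrix, which is the other ingredient of $R_{p,\gamma}$.

\medskip

The proof in \cite{AC} follows Lauder's deformation method. It uses the extensions of filtered $F$-isocrystals constructed in \cite{AM}, the Gauss--Manin connection, the Frobenius structure of the Tate curve, log crystalline cohomology at the singular fibers, bounds of Kedlaya--Tuitman type, and a unit root formula to fix a constant of integration. There are also methods which work on a single curve. Besser \cite{Be2} identified the cup product of the regulator and a holomorphic form with the $p$-adic integral of Coleman and de Shalit \cite{CdS}, and Coleman integrals can be computed \cite{BBK,Ba}. The class of an overconvergent form can be found by Kedlaya's reduction of poles \cite{Ke}, or from cup products, written as sums of residues on annuli, by the method of Besser, Escriva and de Jeu \cite{BEJ}, who had syntomic regulators in view.

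From this literature we take only the description of the regulator of a symbol, due to Kato \cite{Ka} and Besser \cite{Be1}, and Kedlaya's lift of Frobenius. We need no family, no integration theory, and no reduction or residue computation at the individual poles. Multiplication by $M$ moves all the singularities into one small disc around the origin, and the error term then comes from Cauchy's inequality for a single power series in $x$. The averages \eqref{S-def} are elliptic analogues of Shnirelman's sums, which appear in connection with regulators in \cite{BD} and with periods in \cite{An}. Separating classes by the eigenvalues of multiplication by $N$ is a standard device, and the alternating sum in \eqref{cong} is Richardson extrapolation. We have not found Theorem \ref{formula} in the literature. The example in \cite[Theorem 1.2]{AC} is independent of the algorithm, and we do not revisit it.

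\medskip

In \S\ref{syn-sect} we write down $G_\xi$. Theorem \ref{formula} is proved in \S\ref{av-sect}, and Theorem \ref{main} in \S\ref{alg-sect}.

\section{Syntomic regulators of symbols}\label{syn-sect}
\subsection{Setting and Notation}\label{set-sect}
Let $E$ and $p$ be as in Theorem \ref{main}, and normalize $|p|=p^{-1}$. Completing the square in a minimal equation, we write
\[
E:\ y^2=q(x)=4x^3+b_2x^2+2b_4x+b_6,\qquad b_i\in\Z .
\]
Then $\omega=dx/y$ is the N\'eron differential, and $\omega$ and $\eta=x\omega$ form a basis of $H^1_\dR(E/\Q_p)$. Define the derivation $\partial$ by $dF=(\partial F)\omega$, so that $\partial x=y$ and $\partial y=q'(x)/2$.

By a \emph{polynomial} we mean a function $u(x)+v(x)y$ with $u,v\in\Z[x]$. Its \emph{weight} is the order of its pole at the origin $O$, and it is \emph{primitive} if $u$ and $v$ are not both divisible by $p$. Let $\cE$ be the smooth model of $E$ over $\Z_{(p)}$, and $\cO$ its local ring at the generic point of the special fiber. This is a discrete valuation ring with uniformizer $p$, and its units are the quotients of primitive polynomials.

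The group $K_2(\F_p(E))$ is torsion \cite{BT}, and so are $K_1$ and $K_2$ of the special fiber. By the localization sequences, $K_2(\cO)_\Q$ injects into $K_2(\Q(E))_\Q$, and $K_2(\cE)_\Q=K_2(E)_\Q$. Thus $\xi$ extends uniquely to $\cE$ and has a regulator
\[
\reg_\syn(\xi)=\ve_1\omega+\ve_2\eta\in H^2_\syn(\cE_{\Z_p},\Q_p(2))\cong H^1_\dR(E/\Q_p).
\]
Write the crystalline Frobenius $\Phi$ as
\[
\Phi\omega=F_{11}\omega+F_{21}\eta,\qquad \Phi\eta=F_{12}\omega+F_{22}\eta .
\]
Its eigenvalues are the two distinct roots of $T^2-a_p(E)T+p$. Let $\gamma$ be one of them and $v_\gamma$ an eigenvector. In \cite[\S 3.4]{AC} the $p$-adic regulator is defined when $\Phi\omega\neq\gamma\omega$, by
\begin{equation}\label{R-def}
R_{p,\gamma}(h^1(E),\xi)=(1-p\gamma^{-1})\frac{\Tr(\reg_\syn(\xi)\cup v_\gamma)}{\Tr(\omega\cup v_\gamma)} .
\end{equation}

\begin{lem}\label{pres-lem}
From any presentation of $\xi$ by symbols in $K_2(\Q(E))_\Q$ one can compute a presentation
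\begin{equation}\label{pres}
\xi=\sum_i\mu_i\{f_i,g_i\},\qquad\mu_i\in\Q,
\end{equation}
in which all $f_i$ and $g_i$ are primitive polynomials.
\end{lem}
\begin{proof}
Since $\{p,p\}$ is torsion, bilinearity and skew-symmetry give \eqref{pres} up to one term $\mu\{p,g\}$ with $\mu\in\Q^\times$ and $g\in\cO^\times$. The tame symbol of $\xi$ at $\cO$ vanishes, so the reduction of $g$ is a root of unity and lies in $\F_p^\times$. Replacing $g$ by $g^{p-1}$ and adjusting $\mu$, we have $g=1-pw$ with $w\in\cO$. If $w$ is not a unit, divide $g$ by $1-p$. This does not change $\{p,g\}$, and it replaces $w$ by the unit $(w-1)/(1-p)$. Now $\{pw,1-pw\}=0$ gives $\{p,g\}=-\{w,g\}$, a symbol of two units of $\cO$.
\end{proof}

The regulator is linear, so from now on we scale $\xi$ to have $\mu_i\in\Z$.

\subsection{The regulator as a differential form}
Let $h$ be a primitive polynomial divisible by $y\prod_if_ig_i$. The ring $\cO$ is the direct limit of the rings $\Z_{(p)}[x,y,h^{-1}]$, so we may choose $h$ such that \eqref{pres} holds in $K_2(\Z_{(p)}[x,y,h^{-1}])_\Q$. The algorithm will not need to know $h$. Let $A=\Z_p[x,y,h^{-1}]$, let $A^\dag$ be its weak completion, and put $A^\dag_\Q=A^\dag\otimes\Q$. We lift Frobenius to $A^\dag$ by
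\begin{equation}\label{sigma}
x^\sigma=x^p,\qquad y^\sigma=y^p\Bigl(1+\frac{q(x^p)-q(x)^p}{y^{2p}}\Bigr)^{1/2},
\end{equation}
using the binomial series, and put
\[
\lgs f:=\frac1p\log\frac{f^p}{f^\sigma}\quad(f\in A^\times),\qquad J:=\frac{x^{p-1}y}{y^\sigma}.
\]
Thus $\sigma(\omega)=pJ\omega$.

We recall what the construction of the regulator gives on an affine curve \cite[Theorem 7.5 and Proposition 10.3]{Be1}. Since $\mathrm{Fil}^2=0$ on a curve, the connecting map of the syntomic cone is a functorial isomorphism
\[
H^1_\rig(A/pA)=A^\dag_\Q\,\omega/dA^\dag_\Q\ \cong\ H^2_\syn(\operatorname{Spec}A,\Q_p(2)).
\]
The restriction from $H^1_\dR(E/\Q_p)$ to this group is compatible with the regulators and carries $\Phi$ to $\sigma$. The regulator of a unit $f$ is the pair $(df/f,\lgs f)$. The regulator of $\{f,g\}$ is the cup product of two such pairs, which is the class of
\begin{equation}\label{theta}
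(\lgs f)\,\frac1p\frac{dg^\sigma}{g^\sigma}-(\lgs g)\,\frac{df}{f}.
\end{equation}
This is the normalization of \cite[\S 3.2 and Remark 5.1]{AC}. Conventions for cones and Chern classes affect it only by a universal sign, which we fix by \eqref{theta}.

Dividing by $\omega$, put
\begin{equation}\label{G-def}
G_\xi:=\sum_i\mu_i\left((\lgs f_i)\,J\,\Bigl(\frac{\partial g_i}{g_i}\Bigr)^{\sigma}-(\lgs g_i)\,\frac{\partial f_i}{f_i}\right).
\end{equation}
We then have three congruences modulo $\partial A^\dag_\Q$:
\begin{equation}\label{three}
G_\xi\equiv\ve_1+\ve_2x,\qquad pJ\equiv F_{11}+F_{21}x,\qquad px^pJ\equiv F_{12}+F_{22}x .
\end{equation}
Nothing more about $K$-theory or cohomology will be used.

\section{Averages of overconvergent functions}\label{av-sect}
\subsection{Overconvergent functions}
For $P\in E(\overline\Q_p)$ put $\|P\|=\min(1,|x(P)|^{-1/2})$, with $\|O\|=0$. On the residue disc of $O$ this is $|t(P)|$, where $t$ is the usual parameter of the formal group. The formal group law is integral, and $[p](t)\in p\Z_p[[t]]+t^p\Z_p[[t]]$ by \cite[IV.4.4]{Si}. Hence
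\begin{equation}\label{metric}
\|P\pm Q\|\leq\max(\|P\|,\|Q\|),\qquad \|pP\|\leq\max(p^{-1},\|P\|^p).
\end{equation}
For a finite set $Z\ni O$ of points and $r\in p^\Q$ with $r<1$, consider the affinoid
\[
V(Z,r):=\{Q\ :\ \|Q-P\|\geq r\text{ for all }P\in Z\}.
\]
Let $\cA$ be the ring of functions which are analytic on some $V(Z,r)$, over some finite extension of $\Q_p$. Two functions are identified if they agree on a smaller such set.

If $f$ is a primitive polynomial, then $|f(Q)|=\prod_P\|Q-P\|^{\ord_Pf}$. Indeed, on the residue disc of $Q$ the function $f$ is a quotient of two integral power series in $t(\,\cdot-Q)$ with nonzero reductions, and we apply Weierstrass preparation to both. So if $f$ has weight $\leq d$, then on $V(Z,r)$
\begin{equation}\label{size}
|f|\leq r^{-d},\qquad\text{and}\qquad |f|\geq r^d\ \text{ if $Z$ contains the zeros of $f$}.
\end{equation}
The upper bound holds a fortiori for polynomials which are not primitive. By \eqref{size}, an overconvergent series in $x,y,h^{-1}$ converges on some $V(Z,r)$. Hence the congruences \eqref{three} hold modulo $\partial\cA$.

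\begin{lem}\label{indep}
If $a,b$ are constants and $a+bx\in\partial\cA$, then $a=b=0$.
\end{lem}
\begin{proof}
Let $a+bx=\partial F$ with $F$ analytic on $V=V(Z,r)$. On each residue disc $D$ meeting $Z$, termwise integration gives a primitive of $(a+bx)\omega$, which is analytic except for at most a simple pole at $O$. It differs from $F$ by a constant on the connected set $D\cap V$. So $F$ extends to a meromorphic, hence rational, function on $E$ with at most one simple pole. Such a function is constant.
\end{proof}

\subsection{Averaging formula}
We regard $S_NG$ both as a function of $x$ and as an even function on $E$. Up to the factor $N^{-2}$, it is the even part of the trace of $G$ along the finite \'etale map $[N]$. So it is analytic on any affinoid over which all the points $\pm Q$ in \eqref{S-def} lie in the domain of $G$. Since $\|NQ\|\leq\|Q\|$, it follows that $S_N$ preserves $\cA$. From $[\pm N]^*\omega=\pm N\omega$ and the chain rule we get
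\begin{equation}\label{S1}
S_N(\partial\cA)\subset\partial\cA,\qquad S_N\partial^2=N^2\partial^2S_N .
\end{equation}
Moreover
\begin{equation}\label{S2}
S_{NN'}=S_NS_{N'},\qquad S_N1=1,\qquad S_Nx=x .
\end{equation}
The last identity is the classical distribution relation $\sum_{Nv=u}\wp(v)=N^2\wp(u)$, as $x=\wp-b_2/12$.

\begin{prop}\label{av-prop}
Let $G$ be analytic on $V(Z,r)$, with $|G|\leq p$ there and $G\equiv a+bx$ modulo $\partial\cA$. Let $M=mp^\nu$, where $\|mP\|\leq r$ for all $P\in Z$ and $r^{p^\nu}\leq p^{-1}$. Then for each $z\in\Z_p$ there are constants $u_k$ with $|u_k|\leq p^{-k}$ such that
\begin{equation}\label{EM}
S_{jM}G(z)=a+bz+M^{-2}\sum_{k\geq1}u_kj^{2k}\qquad\text{for all }j\geq1 .
\end{equation}
\end{prop}
\begin{proof}
If $Q\notin V(Z,r)$, then \eqref{metric} gives $\|mQ\|\leq r$ and then $\|MQ\|\leq p^{-1}$. In other words, all the $M$-division points of a point with $|x|<p^2$ lie in $V(Z,r)$. So $H:=M^2S_MG$ is analytic and bounded by $p$ on the disc $|x|<p^2$. By Cauchy's inequality,
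\[
H=\sum_{l\geq0}c_lx^l,\qquad|c_l|\leq p^{1-2l}.
\]

We rewrite $H$ in terms of eigenfunctions of the $S_j$. Put $w_0=1$ and $w_k=\partial^{2k-2}x$ for $k\geq1$. For $l\geq 1$ we have
\[
\partial^2x^l=2l(2l+1)x^{l+1}+(\text{terms of lower degree in }\Z[x]).
\]
By induction, $w_k\in\Z[x]$ has degree $k$, and $(2l-1)!\,x^l$ is a $\Z$-linear combination of $w_0,\dots,w_l$. Since $p$ is odd, $\ord_p\bigl((2l-1)!\bigr)\leq l$. Hence $c_lx^l$ is a combination of $w_0,\dots,w_l$ with coefficients of absolute value at most $p^{1-l}$. On the disc $|x|\leq p^{1/2}$ we have $|w_k|\leq p^{k/2}$, so there we may rearrange and obtain a uniformly convergent series
\[
H=\sum_{k\geq0}e_kw_k,\qquad |e_k|\leq p^{1-k}.
\]

The tail $\sum_{k\geq2}e_kw_k=\partial^2\sum_{k\geq2}e_kw_{k-1}$ lies in $\partial\cA$. On the other hand, $H\equiv M^2(a+bx)$ modulo $\partial\cA$ by \eqref{S1} and \eqref{S2}. Lemma \ref{indep} gives $e_0=M^2a$ and $e_1=M^2b$.

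Finally, the division points of a point with $|x|\leq1$ again satisfy $|x|\leq 1$, so $S_jH(z)$ may be computed term by term. By \eqref{S1} and \eqref{S2} we have $S_jw_{k+1}=j^{2k}w_{k+1}$. This gives \eqref{EM} with $u_k=e_{k+1}w_{k+1}(z)$.
\end{proof}

\subsection{Bounds on $G_\xi$ and proof of Theorem \ref{formula}}
Let $d\geq3$ be a bound for the weights of the $f_i$ and $g_i$. Let $Z$ consist of $O$ and the zeros of $y$, the $f_i$ and the $g_i$, and put $r=p^{-1/(12pd)}$.

\begin{lem}\label{bound}
The functions $G_\xi$, $pJ$ and $px^pJ$ are analytic and bounded by $p$ on $V(Z,r)$.
\end{lem}
\begin{proof}
We use \eqref{size} and $r^{-6pd}=p^{1/2}$ throughout. The numerator $q(x^p)-q(x)^p$ in \eqref{sigma} is $p$ times a polynomial of weight $\leq6p$. So the binomial series converges uniformly, and $y^\sigma=y^p(1+\delta)$ with $|\delta|\leq p^{-1}r^{-12p}<1$. In particular $|y^\sigma|=|y|^p$ and $|J|\leq r^{-5p}$. This settles $pJ$ and $px^pJ$.

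Let $f=u(x)+v(x)y$ be one of the $f_i$, $g_i$. Then
\[
f^\sigma-f^p=\bigl(u(x^p)+v(x^p)y^p-f^p\bigr)+\delta\,v(x^p)y^p,
\]
and the bracket is $p$ times a polynomial of weight $\leq pd$. Therefore
\[
|f^\sigma/f^p-1|\leq p^{-1}r^{-12p-2pd}\leq p^{-1/2}.
\]
Hence $|f^\sigma|=|f|^p$ and the logarithmic series converges uniformly. Since $\ord_pk\leq(k-1)/2$ for $k\geq1$, we get $|\lgs f|\leq p^{1/2}$. The polynomial $\partial f$ has weight $\leq d+1$, so
\[
|\partial f/f|\leq r^{-2d-1}\leq p^{1/2},\qquad |J\,(\partial f/f)^\sigma|\leq r^{-5p-p(2d+1)}\leq p^{1/2}.
\]
Thus every term of \eqref{G-def} is bounded by $p$.
\end{proof}

Each point of $Z$ is defined over an extension of $\Q_p$ of degree at most $d$. Let $m$ be a positive integer which kills the reductions of all these points, for example $m=\prod_{i\leq d}\#\cE(\F_{p^i})$. Put
\begin{equation}\label{M-def}
M:=mp^\nu,\qquad\text{where }p^\nu\geq12pd .
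\end{equation}

\begin{proof}[Proof of Theorem \ref{formula}]
For $P\in Z$ the point $mP$ lies in the formal group over a field of degree at most $d$, so $\|mP\|\leq p^{-1/d}\leq r$. Also $r^{p^\nu}\leq p^{-1}$. By \eqref{three} and Lemma \ref{bound}, Proposition \ref{av-prop} applies to $G_\xi$ with $(a,b)=(\ve_1,\ve_2)$. Letting $j=N!/M$ tend to $0$ in $\Z_p$ in \eqref{EM} gives the limit formula. The $2s$-th finite difference of a polynomial of degree less than $2s$ vanishes, so
\[
\sum_{j=1}^{2s}(-1)^{j-1}\binom{2s}{j}j^{2k}=
\begin{cases}1&k=0,\\ 0&0<k<s.\end{cases}
\]
As $|u_k|\leq p^{-s}$ for $k\geq s$, the congruence \eqref{cong} follows from \eqref{EM}.
\end{proof}

The proof applies equally to the other two congruences in \eqref{three}. Thus \eqref{cong} remains true when $(G_\xi,\ve_1,\ve_2)$ is replaced by $(pJ,F_{11},F_{21})$ or by $(px^pJ,F_{12},F_{22})$.

\section{Computing $p$-adic regulators}\label{alg-sect}
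We now prove Theorem \ref{main}.

\medskip
\noindent{\bf Step 1.}
Put $\xi$ in the form \eqref{pres} by Lemma \ref{pres-lem}, and compute $M$ by \eqref{M-def}. Clear the denominators of the $\mu_i$; this factor is divided out at the end.

If $E=X_a$ and $\xi$ is given by symbols on the surface $X$, first replace each entry $f$ by the restriction of $\pi^{-\ord_{X_a}f}f$ to $X_a$, where $\pi$ is a local parameter of $S$ at $a$. This is the usual specialization map on $K_2$, and it gives a presentation of $\xi|_{X_a}$.

\medskip
\noindent{\bf Step 2 (Computing $\ve_i$ and $F_{ij}$).}
Let $z\in\{0,1\}$, let $x(P)=z$, and let $N$ be a multiple of $M$. The division polynomials give $x\circ[N]=\phi_N/\psi_N^2$, where $\phi_N\in\Z[x]$ is monic of degree $N^2$ and $\psi_N^2\in\Z[x]$ has smaller degree \cite[Exercise 3.7]{Si}. Hence $\phi_N-z\psi_N^2=\prod_{NQ=P}(x-x(Q))$. The ring
\[
B:=\Z_p[x,y]/\bigl(y^2-q(x),\ \phi_N-z\psi_N^2\bigr)
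\]
is free of rank $2N^2$ over $\Z_p$, and the trace of $F\in B$ is $\sum_{NQ=P}(F(Q)+F(-Q))$.

No point $\pm Q$ has the same reduction as a point of $Z$, because $N$ kills those reductions and $P$ does not reduce to $O$. So $y$, $f_i$ and $g_i$ are units in $B$, and the series for $y^\sigma$, $\lgs f_i$ and $\lgs g_i$ converge in $B$. The $k$-th term of each series is divisible by $p^{\lceil(k-1)/2\rceil}$, so they can be evaluated modulo any power of $p$. For each of the three functions $G$ in \eqref{three}, we obtain
\[
S_NG(z)=\frac1{2N^2}\Tr_{B/\Z_p}(G)
\]
to any prescribed precision. Now \eqref{cong} at $z=0$ and $z=1$ gives all the $\ve_i$ and $F_{ij}$ modulo $p^sM^{-2}\Z_p$.

\medskip
\noindent{\bf Step 3 (Computing $R_{p,\gamma}$).}
Since $\Phi\omega\neq\gamma\omega$, we may normalize $v_\gamma=\eta-z_\gamma\omega$. Then \eqref{R-def} becomes
\begin{equation}\label{final}
R_{p,\gamma}(h^1(E),\xi)=(1-p\gamma^{-1})(\ve_1+\ve_2z_\gamma),
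\end{equation}
and the equation $\Phi v_\gamma=\gamma v_\gamma$ reads
\[
(F_{11}-\gamma)z_\gamma=F_{12},\qquad F_{21}z_\gamma=F_{22}-\gamma .
\]
The condition $\Phi\omega\neq\gamma\omega$ says exactly that $F_{11}-\gamma$ and $F_{21}$ are not both zero. Run Step 2 with increasing $s$ until one of them is seen to be nonzero, and solve the corresponding equation for $z_\gamma$. Then \eqref{final} is a rational expression in numbers which we can compute to any precision, and the valuation of its denominator is known. It can therefore be computed modulo $p^n$. This completes the proof of Theorem \ref{main}.\qed

\begin{rem}
For fixed $E$, $\xi$, $p$ and $\gamma$ we need $s=n+O(1)$. Step 2 then works in $4s$ rings of rank at most $8s^2M^2$, modulo $p^{O(s)}$, so the running time is polynomial in $n$. The constant $M$ is large and we have not implemented the algorithm. We do not claim that it is faster than the deformation method where the latter applies.
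\end{rem}

\end{document}
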